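\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cHZ}{c_{\mathrm{HZ}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\PD}{\mathrm{PD}}

\begin{document}

\title[Hofer--Zehnder capacities of rational surfaces]{Hofer--Zehnder capacities and ball packings for rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the question of whether the Gromov--Witten upper bound for the Hofer--Zehnder capacity of a rational symplectic surface is sharp. We answer it for every symplectic form on a blow-up of $\CP^2$ at $k\le7$ points: the capacity is the smaller of the least area of a line class and the area of the anticanonical class. We also compute the capacity for two families with unbounded Betti number. The first consists of all blow-ups whose reduced sizes add up to at most twice the area of a line. The second consists of all toric surfaces whose largest reduced size is less than a third, or more than half, of the area of a line. The lower bounds come from a construction which reduces the existence of Hamiltonians without fast orbits to a ball packing problem.
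\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\em Hofer--Zehnder capacity} $\cHZ(X,\omega)$ \cite{HZ} measures how much a Hamiltonian on $X$ can oscillate before it must have a nonconstant periodic orbit of period less than one. For closed manifolds there is a general upper bound, due to Hofer--Viterbo \cite{HV}, Liu--Tian \cite{LT} and Lu \cite{Lu}: the capacity is at most the area of any class with a nonzero Gromov--Witten invariant having two point insertions. A basic problem is to decide when this bound is attained.

Exact values are scarce. Hofer and Viterbo \cite{HV} treated $\CP^n$, and Lu \cite{Lu} treated products of projective spaces. Later, Hwang and Suh \cite{HS} computed the capacity of certain monotone manifolds with semifree circle actions, and Caviedes Castro \cite{Cav} obtained bounds for coadjoint orbits which are sharp for the unitary groups. Usher \cite{Ush} proved that the capacity of a closed toric manifold is finite. The lower bounds in these computations come from moment maps. A general rational surface has no circle action. Even on a toric surface, following a function of the moment map along the edges of the polygon gives at most half of the affine perimeter, which can be arbitrarily small compared with the upper bound.

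In this paper we construct optimal Hamiltonians on rational surfaces without using a symmetry of the surface. Write $X_k$ for the blow-up of $\CP^2$ at $k$ points. A symplectic form on $X_k$ is determined up to diffeomorphism by its {\em reduced vector} $(\lambda;\delta_1,\ldots,\delta_k)$. This lists the areas of a line and of the exceptional spheres, in a basis for which
\[
\delta_1\ge\cdots\ge\delta_k>0,\qquad \delta_1+\delta_2+\delta_3\le\lambda .
\]
We put $\delta_i=0$ for $i>k$. Our first result is the following.

\begin{theorem}\label{thm:few}
Let $\omega$ be a symplectic form on $X_k$ with reduced vector $(\lambda;\delta_1,\ldots,\delta_k)$. If $k\le7$, or if $k$ is arbitrary and $\sum_i\delta_i\le2\lambda$, then
\[
\cHZ(X_k,\omega)=\min\Big\{\lambda,\ 3\lambda-\sum_{i=1}^k\delta_i\Big\}.
\]
\end{theorem}

Together with Lu's result for $S^2\times S^2$, this determines the capacity of every rational symplectic surface with $b_2\le8$. For $k\le6$ it always equals $\lambda$. For $k=7$ there is an open set of forms for which it is the area of an elliptic curve.

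For toric surfaces we need no bound on $k$ or on $\sum_i\delta_i$.

\begin{theorem}\label{thm:toric}
Suppose that $(X_k,\omega)$ is toric, with reduced vector $(\lambda;\delta_1,\ldots,\delta_k)$. If $\delta_1<\lambda/3$ or $\delta_1>\lambda/2$, then $\cHZ(X_k,\omega)=\lambda$.
\end{theorem}

Our strategy is to write $X_k$ as a blow-up of $\CP^2$ or of a ruled surface $Y$. On $Y$ we build a Hamiltonian with no fast orbits, and with the required oscillation, which is constant on a large region. We call this region a {\em plateau}. If the balls to be blown up fit into the plateau, then the Hamiltonian passes to $X_k$. This gives a packing criterion (Theorem \ref{thm:criterion}).

\medskip
\noindent\textbf{Example: $Y=\CP^2$.} Let the line have area $3$, and let $(x,y)$ be the moment map. The obvious optimal Hamiltonian is $x+y$. All of its nonconstant orbits have period one, so none of them can be sped up. The function $(2x+3y)/3$ has the same oscillation and also has no fast orbits, but its generic orbits, which sweep out cuspidal cubics, have period three. We can therefore push its level sets three times closer together, outside a thin set containing the exceptional orbits. This frees two thirds of the volume, and the plateau contains almost all of an ellipsoid $E(6,1)$.

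Six balls of any sizes less than $1$ fit into this ellipsoid. So does any collection of balls with sizes $\delta_i<1/2$ and $\sum\delta_i^2<6$. All of the corresponding blow-ups have capacity $3$. \hfill$\square$

\begin{remark}\hfill
\begin{enumerate}
\item Shortening long periodic orbits in order to remove volume is an idea of Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS}, who used it to construct contact forms on $S^3$ with large systolic ratio. Here we need the symplectic shape of the removed region, and not only its volume.
\item We do not determine the capacity of all toric surfaces. The case $\lambda/3\le\delta_1\le\lambda/2$ is left open, except where Theorem \ref{thm:few} or Theorem \ref{thm:criterion} applies.
\end{enumerate}
\end{remark}

Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:plateau} we construct the Hamiltonians on $Y$, and in Section \ref{sec:criterion} we prove the packing criterion. Theorems \ref{thm:few} and \ref{thm:toric} are proved in Sections \ref{sec:few} and \ref{sec:toric}.

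\section{Preliminaries}\label{sec:prelim}

This section fixes our conventions and recalls the upper bound, the classification of rational surfaces and some facts about packings. Circle actions have period one. The ellipsoid $E(a,b)\subset\C^2$ is given by $\pi|\zeta|^2/a+\pi|z|^2/b<1$, and $B(a)=E(a,a)$. Throughout we write $\xi=\pi|z|^2$.

\subsection{Slow Hamiltonians}

\begin{defn}
A smooth function $H$ on a symplectic manifold is {\em slow} if every nonconstant periodic orbit of its flow has period at least one.
\end{defn}

If $H$ is slow and $0\le\rho'\le1$, then $\rho\circ H$ is slow. In particular $H$ can be made constant near any of its level sets, at an arbitrarily small cost in $\osc H=\max H-\min H$. So for a closed connected manifold, $\cHZ$ is the supremum of $\osc H$ over all slow functions.

\begin{theorem}[\cite{Lu}, Corollary 1.19]\label{thm:Lu}
Let $(X,\omega)$ be closed, of dimension at least four. If some Gromov--Witten invariant of the class $A$, in any genus, has two point insertions and is nonzero, then $\cHZ(X,\omega)\le\omega(A)$.
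\end{theorem}

There is one line through two general points of $\CP^2$, and one cubic through nine. Hence
\begin{equation}\label{eq:upper}
\cHZ(X_k,\omega)\le\lambda,\qquad \cHZ(X_7,\omega)\le3\lambda-\delta_1-\cdots-\delta_7 .
\end{equation}

\subsection{Rational surfaces}

Cohomologous symplectic forms on a rational surface are diffeomorphic \cite{McD98,LL}. Every symplectic form on $X_k$ is diffeomorphic to a blow-up form with a unique reduced vector \cite{LL,KK}. In particular, a blow-up of a rational surface depends only on the sizes of the balls. For $k\ge2$, the vector $(\lambda;\delta_1,\ldots,\delta_k)$ also describes the blow-up of $S^2\times S^2$, with factors of areas $\lambda-\delta_2$ and $\lambda-\delta_1$, at balls of sizes $\lambda-\delta_1-\delta_2,\delta_3,\ldots,\delta_k$.

\subsection{Packings}\label{sec:packings}

A collection of ellipsoids {\em packs} a symplectic manifold if their closures embed disjointly after being scaled by any factor less than one.

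We will repeatedly use the following elementary fact \cite[Section 3.1]{Sch}. Given $\epsilon>0$, any closed disc centred at $0\in\C$ has an area preserving embedding
\begin{equation}\label{eq:disc}
\zeta\mapsto(s(\zeta),\theta(\zeta))\in(0,\infty)\times(0,1),\qquad s(\zeta)\le\pi|\zeta|^2+\eps ilon,\quad\theta(0)=\tfrac12 .
\end{equation}
It yields Traynor's trick \cite{Tr}: disjoint open triangles in a moment polygon, integrally affine equivalent to the moment images of some ellipsoids, give a packing by these ellipsoids. For instance,
\begin{equation}\label{eq:concat}
E(a,c)\sqcup E(b,c)\ \text{ packs }\ E(a+b,c).
\end{equation}

For $u-v\in\Z$, let $R(u,v)$ be the rational ruled surface with fibres of area $1$ and disjoint sections of areas $u$ and $v$. Balls pack a rational surface exactly when the corresponding class on the blow-up lies in the closure of the symplectic cone with the standard canonical class \cite{MP,McD98,LL}. We use this as the definition when the class of $R(u,v)$ is not symplectic. The following statements hold.
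\begin{enumerate}
\item[(P1)] $R(u,v)=R(u+1,v-1)$.
\item[(P2)] For $0\le a\le1$, a collection $\mathcal A\sqcup B(a)$ packs $R(u,v)$ if and only if $\mathcal A\sqcup B(1-a)$ packs $R(u-a,v+1-a)$.
\item[(P3)] In a packing problem for $R(u,v)$, the ellipsoid $E(a,a+b)$ may be exchanged for $B(a)\sqcup E(a,b)$.
\item[(P4)] If $v\ge0$ and $u-v$ is a positive integer, then $R(u,v)$ and the domain $\{\xi<1,\ \pi|\zeta|^2<u-(u-v)\xi\}$ are packed by the same collections of balls.
\end{enumerate}
The first two are changes of basis in homology; (P2) exchanges the components of a singular fibre. Statement (P3) is McDuff's reduction of ellipsoids to balls \cite{McD09}. By Cristofaro-Gardiner's theorem \cite{CG}, balls pack the domain in (P4) exactly when, together with $B(u-1)$ and $u-v-1$ unit balls, they pack $B(u)$. The blow-up of $\CP^2$ with vector $(u;u-1)$ is $R(u,u-1)$, so (P4) follows by applying (P2) to the unit balls.

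\section{Slow Hamiltonians with large plateaus}\label{sec:plateau}

We first create a plateau inside a family of long periodic orbits. Then we exhibit slow Hamiltonians which have large families of this kind.

\subsection{Compressing a tube}

Let $r$ be a positive concave function on a bounded open interval, with maximum $w$. The {\em tube} with profile $r$ is
\[
\{(s,\theta,z)\in\R\times\R/\Z\times\C\mid\xi<r(s)\},
\]
with the product symplectic form. For $0\le\xi<w$, denote the interval $\{r>\xi\}$ by $(s_-(\xi),s_+(\xi))$.

\begin{lemma}\label{lem:plug}
Let $H$ be a slow function which equals $h(s)$ on a symplectically embedded tube, where $0<h'<1$. Choose $s_c$ with $r(s_c)=w$, and put $c=h(s_c)$ and
\[
\sigma_\pm(\xi)=s_\pm(\xi)+c-h(s_\pm(\xi)).
\]
For every $\epsilon>0$ there is a slow function $H'$, with $|H'-c|\ge|H-c|-\epsilon$ outside the tube and $\osc H'\ge\osc H-\epsilon$, which equals $c$ near $\{H=c\}$ and on
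\[
\{\xi\le w-\epsilon,\ \ \sigma_-(\xi)+\epsilon\le s\le\sigma_+(\xi)-\epsilon\}.
\]
In the tube, $H'$ is nondecreasing in $s$.
\end{lemma}

\begin{proof}
Let $g=h^{-1}$. Choose a cut-off function $\chi(e,\xi)\in[0,1]$ with compact support in $\{0\le\xi<r(g(e))\}$, equal to $1$ on a very large compact subset. Put $M(\xi)=\int(g'-1)\chi\,de$. Let $b(e)\ge0$ have integral one and support in $(c-\eta,c+\eta)$. Take $\eta$ so small that $r(g(e))>\xi$ whenever $|e-c|\le\eta$ and $\xi\in\operatorname{supp}M$. Define
\[
S(e,\xi)=g(e)-\int_{-\infty}^e(g'-1)\chi\,de+M(\xi)\int_{-\infty}^eb\,de .
\]
Then $\partial_eS\ge1$, and $S=g$ outside a compact subset of $\{0\le\xi<r(g(e))\}$. So the equation $s=S(K,\xi)$ defines a smooth function $K$ on the tube, which we extend by $H$. In the tube the flow of $K$ preserves $s$ and $\xi$, and it rotates $\theta$ with speed $\partial_sK\in(0,1]$. Thus $K$ is slow, and it has the same range as $H$.

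We have $S(c-\eta,\xi)\le g(c-\eta)$ and $S(c+\eta,\xi)\ge g(c+\eta)$. For $\xi\le w-\epsilon$, the numbers $S(c\pm\eta,\xi)$ approach $\sigma_\pm(\xi)$ uniformly as $\chi\to1$ and $\eta\to0$. Take $H'=\rho\circ K$, where $0\le\rho'\le1$, $\rho=c$ on $[c-\eta,c+\eta]$, and $\rho'=1$ outside $[c-2\eta,c+2\eta]$.
\end{proof}

At height $\xi$, the plateau has length close to
\[
m(\xi)=\sigma_+(\xi)-\sigma_-(\xi)=\int_{\{r>\xi\}}(1-h')\,ds .
\]
On $\{0<\theta<1\}$, the Hamiltonian flow of $\theta\sigma(\xi)$, for the appropriate sign of time, translates $s$ by $\sigma(\xi)$ and preserves $\theta$ and $\xi$. Combining it with \eqref{eq:disc} gives symplectic embeddings of the form
\begin{equation}\label{eq:embed}
(\zeta,z)\mapsto\big(\sigma(\xi)+s(\zeta),\ \theta(\zeta),\ e^{-2\pi i\theta(\zeta)\sigma'(\xi)}z\big).
\end{equation}
Taking $\sigma$ smooth and slightly larger than $\sigma_-$, we can embed any given compact subset of $\{\xi<w,\ \pi|\zeta|^2<m(\xi)\}$ into a plateau.

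\subsection{Toric models}\label{sec:models}

A {\em model} consists of a number $w>0$ and a surface $Y$ from the following list. The first is $\CP^2$, with moment triangle $\Delta=\{x,y\ge0,\ x+y\le3w\}$. The others are the Hirzebruch surfaces $F_n$, $0\le n\le3$, with moment polygon
\[
\Delta=\{0\le y\le\beta,\ \ 0\le x\le\alpha+n(\beta/2-y)\}.
\]
Thus $\beta$ is the area of a fibre and $\alpha$ is the mean width. The conditions on the parameters, and three numbers $T,u,v$ attached to each model, are as follows.
\[
\begin{array}{c|l|c|c|c}
Y&\text{conditions}&T&u&v\\ \hline
\CP^2&&3w&6w&0\\
F_1&\alpha\ge\beta=2w&\alpha+\beta-w&\alpha+\beta+w&\alpha+\beta-4w\\
F_2&\alpha\ge\beta>2w&\alpha+\beta-w&\alpha+\beta+w&\alpha+\beta-4w\\
F_3&\alpha>3w,\ \beta=2w&\alpha+\beta-w&\alpha+2\beta+w&\alpha+2\beta-7w\\
F_0&\alpha>3w,\ \beta\ge2w&\alpha+\beta-w&\alpha+2\beta+w&\alpha+2\beta-7w
\end{array}
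\]
For fixed $\alpha$ and $\beta$, the symplectic type of $F_n$ depends only on the parity of $n$. The polygon of $F_2$ has a singular vertex when $\alpha=\beta$. In that case $Y$ means $S^2\times S^2$ with equal factors. The complement of its antidiagonal is toric, with moment image $\Delta$ minus the vertex. Functions on this complement extend to $Y$ once they have been made constant near the level of the vertex, so we shall not distinguish this case again.

Put $J=2x+3y$. Define a continuous function $h$ with $h(0)=0$, a number $\ell$, and a profile $r$ on $(0,\ell)$ as follows.
\begin{itemize}
\item For $\CP^2$: $h=s/3$, $\ell=9w$ and $r=\min\{s/6,(\ell-s)/3\}$.
\item For $F_1,F_2$: $h=\max\{s/3,s/2-w\}$, $\ell=2\alpha+2\beta$ and $r=\min\{s/6,w,(\ell-s)/2\}$.
\item For $F_3,F_0$: $\ell=2\alpha+3\beta$, $h'=1/2$ on $[3\beta,\ell-6w]$ and $h'=1/3$ elsewhere, and $r=\min\{s/6,w,(\ell-s)/6\}$.
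\end{itemize}
In every case $h(\ell)=T$.

\begin{prop}\label{prop:model}
Let $\epsilon>0$. Each model carries a slow function $H$ with $\osc H\ge T-\epsilon$, and an embedded tube with profile $r-\epsilon$ on which $s=J$. On this tube $H$ is a function of $s$ which is $\epsilon$-close to $h$ and has derivative in $[1/3,1/2]$. If $\beta=2w$, then $H$ is a function of $J$ everywhere.
\end{prop}

\begin{proof}
For $\CP^2$, and when $\beta=2w$, put $f=h(J)$. Otherwise let $f$ be the median of the three functions
\[
x+y-w,\qquad h(J),\qquad x+y .
\]
The gradient of this piecewise linear function takes only the values $(2/3,1)$, $(1,1)$ and $(1,3/2)$.

Consider the band $\{f=h(J)\}\subset\Delta$. We claim that its slice $\{J=s\}$ is a segment of lattice length $r(s)$. The primitive direction of the slices is $(3,-2)$, along which $x+y$ increases by one. In the first case the band is all of $\Delta$. For $F_2$ it is $\{y\le2w\}$. For $F_0$ it is given by $x\le3w$, by $y\ge\beta-2w$ and by $x\ge\alpha-3w$ over the three successive intervals on which $h$ is linear. The claim follows, and so does $\osc f\ge T$.

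A smooth function of $(x,y)$ is slow provided that its $x$-derivative lies in $(0,1]$ and its derivative along the primitive direction of each edge lies in $[-1,1]$. Indeed, these derivatives are the speeds of an angle coordinate over the interior and over the edges. The gradients $(2/3,1)$ and $(1,1)$ satisfy the conditions in each model in which they occur. The gradient $(1,3/2)$ violates them only on the left edge and, for $F_0$ and $F_3$, on the right edge. The closed region where it occurs meets each such edge in one point. We move it off these edges by translating $f$ to the right by a small $\eta$, after replacing $\alpha$ by $\alpha-2\eta$ in the definition of $h$ for $F_0$ and $F_3$. The conditions are convex, so a fine mollification of the result is a slow function $H$.

It remains to find the tube. Complete $J$ to integral action coordinates $(J,J')$ by $J'=-(x+y)$, with angles $(\theta_0,\varphi)$, and restrict to $0<\varphi<1$. Up to an arbitrarily small error the band is $\{0<J'-p(s)<r(s)\}$ with $p$ smooth. Put $q=J'-p(s)$ and $\theta=\theta_0+p'(s)\varphi$. Then $\omega=ds\wedge d\theta+dq\wedge d\varphi$. Now embed the $z$-disc into the $(q,\varphi)$-strip by \eqref{eq:disc}.
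\end{proof}

For $0<\tau\le1$, the function $\tau H$ is also slow. We define
\[
m_\tau(\xi)=\int_{\{r>\xi\}}(1-\tau h')\,ds,\qquad
Z_\tau=\{\xi<w,\ \pi|\zeta|^2<m_\tau(\xi)\}.
\]
Since $h'$ is constant on each sloping part of $r$, the function $m_\tau$ is affine on $[0,w)$. Direct calculation gives
\begin{equation}\label{eq:m}
m_\tau(0)=\ell-\tau T,\qquad m_1(\xi)=u-(u-v)\xi/w .
\end{equation}

\section{A packing criterion}\label{sec:criterion}

We now pass from a model to its blow-ups. Condition (b) below allows balls of size exactly $w$, whose closures do not embed into $Z_\tau$.

\begin{theorem}\label{thm:criterion}
Let $X$ be the blow-up of a model $Y$ at balls of sizes $a_1,\ldots,a_N$. Suppose that these balls pack $Z_\tau$, and that either
\begin{enumerate}
\item[(a)] they still pack $Z_\tau$ after being scaled by some factor greater than one, or
\item[(b)] $Y$ is ruled, with $\beta=2w$ and $v>0$.
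\end{enumerate}
Then $\cHZ(X)\ge\tau T$.
\end{theorem}

\begin{proof}
In case (a) the closed balls embed into a compact subset of $Z_\tau$. By Proposition \ref{prop:model}, Lemma \ref{lem:plug} and \eqref{eq:embed}, they embed into the interior of the plateau of a slow function with oscillation arbitrarily close to $\tau T$. This function extends to a slow function on the blow-up.

In case (b) we blow up slightly smaller balls, and then correct the cohomology class inside the plateau. Let $F$ be the fibre class and let $E_i$ be the exceptional classes. We proceed in three steps.

\medskip
\noindent\emph{Step 1: A nearby surface.} Since $v>0$, the interval $I=\{r=w\}$ has positive length. So for $\tau'<\tau$, the difference $m_{\tau'}-m_\tau$ has a positive lower bound on $[0,w)$. Let $Y'$ be the model obtained by decreasing $\alpha$ by $\eta\sum a_i$. For small $\eta>0$, its function $m_{\tau'}$ still exceeds the function $m_\tau$ of $Y$ by a fixed margin.

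Embed closed balls of sizes $(1-\eta)a_i$ into $Z_\tau$. They lie in the interior of a toric domain $Z'\subset Z_\tau$ whose moment polygon is Delzant and has a horizontal top edge $\xi=w'$, with $w'$ as close to $w$ as we like. Collapsing the boundary of $Z'$ gives a closed toric surface. It is ruled, with the top edge as a section and the chain of right-hand edges as a complete fibre.

Blow up the balls. Choose a tame almost complex structure which is standard near this section, this fibre and the exceptional spheres, and is otherwise generic. The fibres near the right-hand chain extend to a holomorphic ruling \cite{McD90}. The sphere $E_i$ lies in a fibre disjoint from that chain. By genericity, this fibre consists of $E_i$ and one further exceptional sphere $E_i'$, which meets the section once. After an isotopy preserving the section, we may assume that near the section $E_i'=\{\zeta=\zeta_i\}$, where the points $\zeta_i$ are as close to $0$ as we like.

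\medskip
\noindent\emph{Step 2: Spheres of class $F-E_i$ in the plateau.} Apply Lemma \ref{lem:plug} to $\tau'H$ on $Y'$, choosing $s_c$ in the interior of $I$ and close to its left end. Then $\sigma_-(w')$ is close to $s_c$. Because of the margin in Step 1, we can embed $Z'$ into the plateau by \eqref{eq:embed} with $\sigma=s_c$ near $\xi=w'$. Let $X'$ be the resulting blow-up of $Y'$. The sphere $E_i'$ gives a symplectic disc in the plateau of $X'$, which near its boundary is $\{s=s_i,\ \theta=\theta_i\}$. Here $s_i$ can be made as close to $s_c$, and then $\theta_i$ as close to $1/2$, as we like. In particular the whole level $\{J=s_i\}$ lies in the plateau.

Over $I$, the slices of the polygon run from the bottom edge to the top edge, and we can take $q=y/2$ in the proof of Proposition \ref{prop:model}. Then $2\theta$ is the angle conjugate to $x$. Fixing this angle and $J=s_i$ defines a symplectic sphere of class $F$ in $Y'$. It meets the tube in two discs, at $\theta=\theta_i$ and at $\theta=\theta_i+1/2$. The second disc misses the image of $Z'$, which avoids a neighbourhood of $\theta=0$. Replace the part $\{\xi\le w'\}$ of the first disc by the disc coming from $E_i'$. This gives disjoint embedded symplectic spheres of class $F-E_i$ in the interior of the plateau of $X'$.

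\medskip
\noindent\emph{Step 3: Correcting the class.} These are exceptional spheres, of areas $2w-(1-\eta)a_i>\eta a_i$. Blow each of them down, and blow up again with size smaller by $\eta a_i$. This changes nothing outside the plateau, and it adds $\eta\sum a_i\PD(F-E_i)$ to the symplectic class. The new class is that of $X$. Letting $\eta\to0$ and $\tau'\to\tau$ finishes the proof.
\end{proof}

\section{Surfaces with few or small blow-ups}\label{sec:few}

In this section we prove Theorem \ref{thm:few}. The criterion covers all reduced vectors except those with $\delta_1=\delta_2=\lambda/3$. For these we use a relative form of the inflation procedure of Lalonde and McDuff \cite{LM}.

\subsection{Inflation along a cuspidal curve}

\begin{lemma}\label{lem:cusp}
Give $X_N$ the vector $(3;1,\ldots,1)$, where $N\le7$, and put $e=7-N$. For every $\epsilon>0$ there is a slow function with oscillation greater than $2-3\epsilon$ which is maximal on an embedded copy of $E(e(1-\epsilon),1-\epsilon)$.
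\end{lemma}

\begin{proof}
Blow up $N$ general points of a cuspidal cubic. Its proper transform $C$ is anticanonical, with $C^2=9-N$. Take a K\"ahler form in the class $\epsilon c_1$ which is flat near the cusp, in coordinates in which $C=\{z_2^2=z_1^3\}$. There $C$ is invariant under the circle action generated by $J=2\pi|z_1|^2+3\pi|z_2|^2$.

For small $s_0$, choose equivariant Darboux coordinates $(s,\theta,z)$ near the orbit $C\cap\{J=s_0\}$, with $s=J$ and $C=\{z=0\}$. Fix $\xi_0\ll s_0$. Choose $\sigma_0:\R\to\R$ with $0\le\sigma_0'\le4$, such that $\sigma_0=s_0$ for $\xi\ge\xi_0$ and $\sigma_0'=4$ on a neighbourhood of $(-\infty,0]$. Let $U_0$ be the ellipsoid $\{J\le s_0\}$, dented so that it is $\{s\le\sigma_0(\xi)\}$ in these coordinates. Let $W_0$ be the closure of its complement.

Near $C$, the characteristics of $\partial W_0$ are the closed orbits of $s-4\xi$. Nearby orbits of $J$ have linking number $6$, so these characteristics have linking number $2$. Relative to the framing they define, the disc $C\cap W_0$ has normal Euler number $C^2-2=e$. By the symplectic neighbourhood theorem, it has a neighbourhood in $W_0$ of the form
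\[
\{\pi|\zeta|^2+e\xi\le A,\ \ \xi<\xi_1\}.
\]
For $t\ge0$, let $W_t$ be obtained by replacing this neighbourhood with
\[
\{\pi|\zeta|^2+e\xi\le A+et,\ \ \xi<\xi_1+t\},
\]
glued in by $\xi\mapsto\xi+t$. It contains $E(et,t)$.

As in Proposition \ref{prop:model}, the space $\C^2$ contains a tube with $s=J$ whose profile is as close to $s/6$ as we like. Put $\sigma_t(\xi)=6t+\sigma_0(\xi-t)$. Let $U_t$ be the ellipsoid $\{J\le s_0+6t\}$, dented in this tube to $\{s\le\sigma_t(\xi)\}$.

The boundaries of $U_t$ and $W_t$ are isomorphic together with their restricted $2$-forms. Indeed, the part where $\xi\le t+\xi_0$ is in both cases obtained from the corresponding part of $\partial U_0$ by enlarging the disc of closed characteristics by area $t$. The remaining part of $\partial U_t$ is Seifert fibred over a disc with two cone points. Its area $(s_0+6t)/6-(t+\xi_0)$ does not depend on $t$. So we can glue $U_t$ to $W_t$, and we obtain a family of symplectic forms on $X_N$.

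The forms change only in a regular neighbourhood of $C$, and a meridian disc of $C$ gains area $t$. Hence the class is $\epsilon c_1+t\,\PD[C]$. For $t=1-\epsilon$ this is the class with vector $(3;1,\ldots,1)$.

Finally, take $c<2t$ close to $2t$. Apply Lemma \ref{lem:plug} to $J/3$ on $\C^2$, with $s_c=3c$ and with the tube cut off at its height there, which is nearly $c/2$. Then $\sigma_-(\xi)$ is nearly $c+4\xi$. Since $\sigma_t(\xi)\ge\min\{2t+4\xi,6t\}$, the part of $\C^2$ below the plateau is relatively compact in the interior of $U_t$. Keep the function on that part, and extend it to $X_N$ by the constant $c$.
\end{proof}

\subsection{The capacity}

\begin{proof}[Proof of Theorem \ref{thm:few}]
Put $A=c_1\cdot[\omega]=3\lambda-\sum\delta_i$. For $k\le6$ we have $\sum\delta_i\le2\lambda$. So under our hypotheses $A<\lambda$ can occur only for $k=7$, and \eqref{eq:upper} gives $\cHZ\le\min\{\lambda,A\}$.

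For the lower bound, first assume that $\delta_1$ and $\delta_2$ are not both $\lambda/3$. We write $X_k$ as a blow-up of a model.
\begin{enumerate}
\item If $\delta_1<\lambda/3$, use $\CP^2$ with $w=\lambda/3$. The balls have sizes $\delta_i<w$, and $T=\lambda$.
\item If $\delta_1\ge\lambda/3$ and $\delta_1+2\delta_2\le\lambda$, use $F_1$ with $\beta=2w=\lambda-\delta_1$ and $\alpha=\lambda-w$. The balls have sizes $\delta_2,\ldots,\delta_k\le w$. We have $T=\lambda$ and $v=(3\delta_1-\lambda)/2$. By our assumption, $\delta_2<w$ or $v>0$.
\item If $\delta_1+2\delta_2>\lambda$, use $F_2$ with $\alpha=\lambda-\delta_2$ and $\beta=\lambda-\delta_1$. The largest ball has size $\gamma=\lambda-\delta_1-\delta_2<\beta/2$. Choose $w\in(\gamma,\beta/2)$. Then $T\to\lambda$ as $w\to\gamma$.
\end{enumerate}
In these three models, $\ell$ is the anticanonical area of $Y$. So the sizes $a_i$ of the balls satisfy $\sum a_i=\ell-A$.

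Take $\tau\le1$ with $\tau T<A$. By \eqref{eq:m}, the domain $Z_\tau$ contains $E(\ell-\tau T,w)$, and $\ell-\tau T>\sum a_i$. Since $B(a_i)\subset E(a_i,w)$, the balls pack $Z_\tau$ by \eqref{eq:concat}. Condition (a) of Theorem \ref{thm:criterion} holds if all $a_i<w$, and condition (b) holds otherwise. Hence $\cHZ\ge\min\{\lambda,A\}$.

Now suppose that $\delta_1=\delta_2=\lambda/3$, and scale so that $\lambda=3$. Our hypotheses give $A\ge2$. Let $N\le7$ be the number of $\delta_i$ equal to $1$. If $N=7$, then $k=7$ and $A=2$, and Lemma \ref{lem:cusp} gives the result. If $N<7$, then $A>2$. For any $0<b<\min\{1,A-2\}$ we have
\[
b+\sum_{i>N}\delta_i<7-N .
\]
So for small $\epsilon$, closed balls of sizes $b,\delta_{N+1},\ldots,\delta_k$ embed disjointly into the ellipsoid of Lemma \ref{lem:cusp}. Blow up all of them except the first. On the first, add a nonnegative slow radial bump of height nearly $b$. The resulting slow function has oscillation nearly $2+b$, which can be made arbitrarily close to $\min\{3,A\}$.
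\end{proof}

\section{Toric surfaces}\label{sec:toric}

For a toric surface, the sizes of the balls can add up to almost the whole anticanonical area of $Y$. They then cannot be lined up as in the last section. We group them into one ellipsoid for each corner of a polygon, and pack these ellipsoids using elementary transformations.

\subsection{Corner cuts}

A {\em corner cut} of size $a$ of a Delzant polygon is the operation corresponding to a toric blow-up of size $a$. The next lemma is the toric minimal model program with scaling (cf.\ \cite{GW}).

\begin{lemma}\label{lem:mmp}
For every Delzant polygon there is $\varrho>0$ such that the polygon is obtained either from a standard triangle of side $3\varrho$ by corner cuts of sizes less than $\varrho$, or from a Hirzebruch trapezoid of height $2\varrho$ and mean width at least $2\varrho$ by corner cuts of sizes at most $\varrho$.
\end{lemma}

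\begin{proof}
Move all edges inward at unit lattice speed. An edge of self-intersection $j$ shrinks at rate $j+2$. Suppose that some edges vanish at time $t$ while the area stays positive. By the Hodge index theorem they correspond to disjoint $(-1)$-spheres, so they come from corner cuts of size $t$. Undo these cuts and continue, until the polygon collapses at a time $\varrho$.

If it collapses to a point, the remaining polygon is one of the five monotone Delzant polygons. Each of these is the triangle, or a trapezoid of height and mean width $2\varrho$ with at most two cuts of size $\varrho$.

If it collapses to a segment, there are two parallel edges at distance $2\varrho$. The edges at each end form a fibre whose components have self-intersection at least $-1$. So each end is a single edge or a pair of $(-1)$-edges of length $\varrho$. Undoing at most one cut at each end gives the trapezoid.
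\end{proof}

\begin{lemma}\label{lem:corner}
Suppose that the cuts made at one vertex of a polygon remove total lengths $p$ and $q$ from its two sides, and that the first cut has size $a$. Then the corresponding balls pack $E(a,\max\{p,q\})$.
\end{lemma}

\begin{proof}
By convexity and Traynor's trick, the balls of any such sequence of cuts pack $E(p,q)$. Apply this at the two vertices created by the first cut. We find that the later balls pack $E(p-a,b)\sqcup E(q-a,b')$ with $b+b'\le a$. Now use \eqref{eq:concat} twice.
\end{proof}

\subsection{Packing ellipsoids into a ruled surface}

Let $0\le a\le1$. A {\em charge} for $E(a,m)$ is a vector of the form $(m,-j(1-a))$ or $(-j(1-a),m)$, where $j$ is an integer with $0\le j\le m$.

\begin{lemma}\label{lem:charge}
Choose a charge for each ellipsoid in a finite collection, and let $(U,V)$ be their sum. If $U\le u+i$ and $V\le v-i$ for some $i\in\Z$, then the collection packs $R(u,v)$. This is the case whenever $U+V\le u+v-1$.
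\end{lemma}

\begin{proof}
By (P1) we may assume $i=0$. Consider $E(a,m)$ with charge $(m,-j(1-a))$. By (P3) we may exchange it for $j$ balls $B(a)$ and the ellipsoid $E(a,m-ja)$. By (P2) we may then exchange these balls for $j$ balls $B(1-a)$, replacing $(u,v)$ by $(u-ja,\,v+j(1-a))$. Since $j(1-a)\le m-ja$, the new balls together with $E(a,m-ja)$ pack $E(1,m-ja)$, by \eqref{eq:concat}. Give this last ellipsoid the charge $(m-ja,0)$. The vector $(u,v)-(U,V)$ has not changed. Charges of the other form are treated symmetrically.

After doing this for every ellipsoid and using \eqref{eq:concat} again, it remains to pack $E(1,U)\sqcup E(1,V)$ into $R(u,v)$, where now $0\le U\le u$ and $0\le V\le v$. For this, cut the moment trapezoid along a diagonal.

For the last assertion, choose $i$ with $U\le u+i<U+1$.
\end{proof}

\subsection{The capacity}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
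By \eqref{eq:upper} we need only the lower bound. Let $Q$ be the triangle or trapezoid given by Lemma \ref{lem:mmp}, and let $\gamma$ be the size of the largest cut.

\medskip
\noindent\emph{Step 1: Choice of a model.} If $Q$ is a triangle, then $\lambda=3\varrho$ and $\delta_1=\gamma<\lambda/3$. We use the model $\CP^2$ with $w=\varrho$.

Suppose that $Q$ is the trapezoid of $F_n$, with height $\beta=2\varrho$ and mean width $\alpha\ge\beta$. The reduced vector then begins with
\[
(\alpha+\varrho;\ \alpha-\varrho)\ \text{ for odd }n,\qquad
(\alpha+\beta-\gamma;\ \alpha-\gamma,\ \beta-\gamma)\ \text{ for even }n.
\]
In both cases $\delta_1\ge\lambda/3$, so $\delta_1>\lambda/2$ by hypothesis. For odd $n$ this says that $\alpha>3\varrho$, and we use $F_3$ with $w=\varrho$. For even $n$ it says that $\alpha>\beta+\gamma\ge3\gamma$, and we use $F_0$. Here we take $w=\gamma$ if $\gamma=\varrho$, and $w$ slightly larger than $\gamma$ otherwise.

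In each case $X_k$ is the blow-up of the model at balls whose sizes are those of the cuts, and $T$ is equal or arbitrarily close to $\lambda$. It suffices to prove the following claim.

\smallskip
{\em For any corner cuts of $Q$ of sizes at most $w$, the corresponding balls pack $Z_1$.}
\smallskip

Indeed, if $\gamma<w$, then all the cuts can be enlarged by a common factor greater than one, so condition (a) of Theorem \ref{thm:criterion} holds. If $\gamma=w$, then condition (b) holds.

Scale so that $w=1$. By \eqref{eq:m} and (P4), we have to pack $R(u,v)$. On each side of $Q$ choose a point which is not cut off. For a vertex $i$ of $Q$, let $\mu_i\le M_i$ be its lattice distances to the chosen points on its two sides. Put
\[
a_i=\min\{\mu_i,1\},\qquad\epsilon_i=1-a_i .
\]
By Lemma \ref{lem:corner}, it is enough to pack the ellipsoids $E(a_i,M_i)$.

\medskip
\noindent\emph{Step 2: The triangle.} Here $(u,v)=(6,0)$. Assign to each vertex a side on which its distance is $M_i$. If some side is assigned twice, then $M_1+M_2+M_3\le6$, and we use the charges $(M_i,0)$.

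Otherwise we can number the vertices cyclically so that $M_i\le3-a_{i+1}=2+\epsilon_{i+1}$ for all $i$, and so that $\epsilon_1$ is the largest $\epsilon_i$. Enlarge each $M_i$ to $2+\epsilon_{i+1}$ and use the charges
\[
(-2\epsilon_1,\ 2+\epsilon_2),\qquad(2+\epsilon_3,\ -2\epsilon_2),\qquad(2+\epsilon_1,\ -2\epsilon_3).
\]
Their sum has $U=4+\epsilon_3-\epsilon_1\le4$ and $V=2-\epsilon_2-2\epsilon_3\le2$. So Lemma \ref{lem:charge} applies.

\medskip
\noindent\emph{Step 3: The trapezoid.} The lattice perimeter of $Q$ is $\Pi=2\alpha+2\beta=\sum(\mu_i+M_i)$. Since $\beta\ge2$, both models satisfy
\[
u+v=2\alpha+4\beta-6\ge\Pi-2 .
\]
Enlarge the $i$-th ellipsoid to $E(a_i,\max\{M_i,1\})$ and give it the charge $(\max\{M_i,1\},-\epsilon_i)$. Then
\[
U+V=\Pi-\sum_{i=1}^4d_i,\qquad\text{where }\ d_i=\min\{M_i,1\}+\max\{\mu_i-1,0\}.
\]
By Lemma \ref{lem:charge}, it remains to show that $\sum d_i\ge3$.

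Call a vertex {\em small} if $M_i<1$. Every other vertex has $d_i\ge1$, so we may assume that there are at least two small vertices. The two lateral sides have length $\beta\ge2$, and the bottom side has length at least $\alpha>3$. None of these sides joins two small vertices. So there are exactly two small vertices, one on each lateral side. Let $M<1$ be the larger of their two values $M_i$.

We claim that some bottom vertex has $\mu_i\ge2-M$. If one small vertex is at the bottom, then the other bottom vertex is adjacent to both small vertices, along sides of length at least $2$. If both small vertices are at the top, then the top side has length less than $2$. The bottom side then has length greater than $4$, so one of its ends is at distance greater than $2$ from the chosen point on it. That vertex is also at distance at least $2-M$ from the chosen point on its lateral side.

This vertex has $d_i\ge2-M$. The other vertex which is not small has $d_i\ge1$, and one of the small vertices has $d_i=M$. Hence $\sum d_i\ge3$, which proves the claim and the theorem.
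\end{proof}

\end{document}
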